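\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}

\title[Jordan groups and quadric bundles]{Jordan groups, quadric bundles and a birational Minkowski lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is \emph{Jordan} if its finite subgroups have normal abelian subgroups of bounded index. Bandman and Zarhin proved that the birational automorphism group $\Bir(X)$ is Jordan when $X$ is a non-split conic bundle over a non-uniruled variety. Their proof bounds the finite groups of \emph{biregular} automorphisms of an anisotropic quadric, which is enough only when the quadric is a curve.

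We bound finite groups of \emph{birational} automorphisms of quadrics of arbitrarily large dimension. Let $Q$ be a $d$-dimensional quadric in characteristic zero. Suppose that $Q$ is generic, or that $d+1$ is a power of $2$ and $Q$ has no point over some iterated Laurent series field with algebraically closed constants. Then every periodic subgroup of $\Bir(Q)$ is an elementary abelian $2$-group of order at most $2^{d+1}$, and this is sharp. We deduce the Jordan property for locally anisotropic, very general and homogeneous quadric bundles of suitable, arbitrarily large, ranks.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero. For an irreducible variety $X$ over a field $K$ we denote its function field by $K(X)$. Its groups of biregular and birational automorphisms are
$$\Aut_K(X)\subset \Bir_K(X)=\Aut_K(K(X)),$$
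and we omit $K$ when it is clear. The \emph{rank} of a nondegenerate quadratic form $q$ is the number of its variables. We write $X_q$ for the projective quadric $q=0$ and $\langle a_1,\dots,a_r\rangle$ for the form $\sum a_iT_i^2$.

A \emph{valuation} is a Krull valuation of any rank, written multiplicatively as $|\cdot|$. The valuation ring of a valued field $K$ is $\OO_K$, its maximal ideal is $\mm_K$, and a bar denotes reduction. For extension, composition and henselization of valuations see \cite{EP}.

\subsection{Jordan groups}

We use the terminology of \cite{Po,PS14,BZ}.

\begin{defn}
A group $G$ is
\begin{itemize}
\item \emph{bounded} if the orders of its finite subgroups have a common bound;
\item \emph{Jordan} if, for some $J$, each finite subgroup of $G$ has a normal abelian subgroup of index at most $J$;
\item \emph{strongly Jordan} if it is Jordan and its finite abelian subgroups need a bounded number of generators.
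\end{itemize}
\end{defn}

\subsection{Jordan properties of $\Bir(X)$}

The starting point is a theorem of Prokhorov and Shramov \cite[Theorem 1.8, Remark 6.9]{PS14}. The bound on the number of generators is written out in \cite[Section 3]{BZ}.

\begin{thm}\label{PS}
The group $\Bir(Y)$ is strongly Jordan for every non-uniruled variety $Y$ over $k$.
\end{thm}

For uniruled varieties the following is known.
\begin{itemize}
\item The Cremona groups $\Bir(\BP^d)$ are Jordan \cite{PS16,Bi}.
\item The group $\Bir(A\times\BP^d)$ is not Jordan if $A$ is a nonzero abelian variety and $d\ge1$ \cite{Za}. The threefolds with non-Jordan $\Bir$ are listed in \cite{PS18}.
\item If $X$ is a conic bundle without rational sections over a non-uniruled variety, then $\Bir(X)$ is strongly Jordan (Bandman and Zarhin \cite{BZ}).
\end{itemize}

The last result holds because the generic fiber has a bounded group of birational automorphisms. Over a field $K\supset k$, the group $\Aut(X_q)$ is bounded for every anisotropic $q$ \cite[Section 4]{BZ}, and so is the group of points of every anisotropic reductive group \cite{SV21}. Shramov and Vologodsky also determined the geometrically rational surfaces with bounded $\Bir$ \cite{SV18}. We know of no published bound for $\Bir(X_q)$ when $\dim X_q\ge3$. Over $\bar K$ this group becomes a Cremona group of rank at least three, whose finite subgroups are not classified.

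A \emph{quadric bundle of rank $r\ge3$} is a surjective morphism $X\to Y$ of smooth irreducible projective varieties whose generic fiber is $X_q$, for a nondegenerate form $q$ of rank $r$ over $k(Y)$. We call it \emph{locally anisotropic} if $q$ stays anisotropic under some $k$-embedding
$$k(Y)\hookrightarrow k((t_1))\cdots((t_n)),$$
for instance the one given by local coordinates at a point of a blow-up of $Y$.

\begin{thm}\label{local}
Let $X\to Y$ be a locally anisotropic quadric bundle of rank $2^m+1$, where $m\ge1$. If $Y$ is non-uniruled, then $\Bir(X)$ is strongly Jordan.
\end{thm}

Such bundles exist on $Y$ exactly when $\dim Y\ge m+1$. The ranks $2^m+1$ are the natural successors of the rank $3$, since an anisotropic quadric of such a rank is never ruled (Hoffmann, Karpenko; see \cite[Sections 3 and 5]{To}). For very general bundles (Example \ref{exgeneral}) we treat the other ranks as well.

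\begin{thm}\label{general}
Let $X\to Y$ be a very general quadric bundle of rank $r\ge3$ over a non-uniruled complex variety of dimension $n\ge2$.
\begin{enumerate}
\item If $r\le2^{n-1}+1$, then $\Bir(X\times Z)$ is strongly Jordan for every non-uniruled variety $Z$, including a point.
\item If $Y$ is an abelian variety, then $\Bir(X)$ is Jordan if and only if $r\le2^n$.
\end{enumerate}
\end{thm}

The bundles closest to $A\times\BP^d$ are the smooth ones to which all translations of $A$ lift. Let $A$ be the product of the elliptic curves
$$y_j^2=x_j(x_j-1)(x_j-\lambda_j),\qquad j=1,\dots,n,$$
where $\lambda_1,\dots,\lambda_n\in\BC$ are algebraically independent over $\BQ$. Any $s_1,\dots,s_r\in\{0,1\}^n$ define such a bundle $X\to A$, with $q=\langle x^{s_1},\dots,x^{s_r}\rangle$ in multi-index notation (Example \ref{exhom}). It is never locally anisotropic.

\begin{thm}\label{homogeneous}
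In this notation, let $r=2^m+1\ge3$. Then $\Bir(X)$ is Jordan if and only if $s_1,\dots,s_r$ are pairwise distinct.
\end{thm}

Theorems \ref{local}, \ref{general}(1) and \ref{homogeneous} follow from one statement about quadrics, which is our main result.

\begin{defn}\label{admissible}
A nondegenerate quadratic form of rank $r\ge3$ is \emph{admissible} if, over some field extension, it can be written as $\langle a_1,\dots,a_r\rangle$ with the following property. The extension has a valuation with residue characteristic zero and value group $\Gamma$ such that the classes of $|a_1|,\dots,|a_r|$ in the $\BF_2$-vector space $\Gamma/\Gamma^2$ are pairwise distinct, and
\begin{itemize}
\item[(a)] $r-1$ is a power of $2$, or
\item[(b)] the class of $|a_r|$ is not in the affine span of the other classes.
\end{itemize}
\end{defn}

\begin{thm}\label{main}
Let $q$ be an admissible form of rank $r$ over a field $K$ of characteristic zero.
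\begin{enumerate}
\item Every periodic subgroup of $\Bir_K(X_q)$ is isomorphic to $(\BZ/2\BZ)^j$ with $j\le r-1$. All these groups occur.
\item The group $\Bir_K(X_q)$ has a torsion-free normal subgroup whose quotient is an elementary abelian $2$-group.
\item Every nontrivial finitely generated subgroup of $\Bir_K(X_q)$ has a quotient of order $2$.
\end{enumerate}
\end{thm}

Thus the description of finite subgroups of $\Aut(X_q)$ given for odd $r$ in \cite[Corollary 4.11]{BZ} holds, for admissible $q$, in the whole birational group.

\begin{cor}\label{fields}
The conclusions of Theorem \ref{main} hold for the generic form $\langle t_1,\dots,t_r\rangle$ over $k(t_1,\dots,t_r)$, for every $r\ge3$. They also hold for every anisotropic form of rank $2^m+1\ge3$ over $k((t_1))\cdots((t_n))$. So a smooth quadric of dimension $2^m-1$ over the latter field has bounded $\Bir$ if and only if it has no rational point.
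\end{cor}

We do not settle the case of an arbitrary non-ruled quadric. In particular, \cite{BZ} needs no local hypothesis for conics, so Theorem \ref{local} does not contain the theorem proved there.

The proof of Theorem \ref{main} uses no minimal model program. We pass to a valuation of residue characteristic $2$ at which $q$ reduces to an anisotropic quasilinear form. We show that every birational automorphism is then congruent to the identity modulo $2$, and conclude as in Minkowski's lemma on congruence subgroups of $\GL(n,\BZ)$.

Several ideas come from earlier work. Totaro observed that a quasilinear quadric with first Witt index $1$ has no rational self-map except the identity \cite[Section 3]{To}. In case (a) that index is $1$ by a theorem of Hoffmann and Laghribi \cite{HL}. Degeneration to inseparable objects is Koll\'ar's method \cite{Ko95}. Chen, Ji and Stapleton \cite{CJS} used it to exclude birational automorphisms of finite order on complex Fano hypersurfaces of high degree.

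Section \ref{groups} proves the Minkowski lemma for automorphisms of valued fields. Section \ref{bundles} constructs the bundles and their valuations. Section \ref{forms} proves Theorem \ref{main}, together with its analogue for diagonal forms of prime degree. The remaining statements are deduced in Section \ref{jordan}.

\section{Group Theory}\label{groups}

The first lemma is due to Klyachko; see \cite[Lemmas 2.7 and 2.8]{PS14} and \cite[Lemma 2.2]{BZ}.

\begin{lem}\label{extension}
Let $1\to G_1\to G\to G_2$ be an exact sequence of groups. If $G_1$ is bounded and $G_2$ is strongly Jordan, then $G$ is strongly Jordan.
\end{lem}

Our groups will act on valued fields of the following standard kind.

\begin{lem}\label{gauss}
Let $K$ be a valued field. Let $R$ be an $\OO_K$-algebra that is free as a module, and suppose that $R/\mm_KR$ is a domain. Then $R$ is a domain, and the valuation of $K$ extends to the fraction field $L$ of $R$ so that $|z|=1$ for $z\in R\setminus\mm_KR$. The value group does not change, and the residue field of $L$ is the fraction field of $R/\mm_KR$. The group $L^*$ is generated by $K^*$ and $R\setminus\mm_KR$.
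\end{lem}

\begin{proof}
For $z\in R$, let $|z|$ be the maximum of the values of its coordinates in a basis. Each nonzero element of $R$ has the form $cz$ with $c\in\OO_K$ and $z\notin\mm_KR$. The set $R\setminus\mm_KR$ is closed under products, so $|\cdot|$ is multiplicative. All the assertions follow.
\end{proof}

\begin{thm}\label{minkowski}
In the setting of Lemma \ref{gauss}, suppose that $R=\OO_K[x_1,\dots,x_s]$. Suppose also that $K$ has characteristic zero and residue characteristic $p>0$, and contains a primitive $p$th root of unity $\zeta$. For $\sigma\in G=\Aut_K(L)$ put
$$\delta(\sigma)=\max_i|\sigma(x_i)-x_i|,$$
and assume that $\delta(\sigma)^{p-1}\le|p|$ for all $\sigma\in G$. Then:
\begin{enumerate}
\item every periodic subgroup of $G$ is isomorphic to $(\BZ/p\BZ)^j$ with $j\le s$;
\item $G$ has a torsion-free normal subgroup whose quotient is an elementary abelian $p$-group;
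\item every nontrivial finitely generated subgroup of $G$ has a quotient of order $p$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\kappa_0$ and $\kappa=\kappa_0(\bar x_1,\dots,\bar x_s)$ be the residue fields of $K$ and $L$.

\emph{Step 1: an estimate on all of $L$.} We claim that
\begin{equation}\label{estimate}
|\sigma(z)-z|\le\delta(\sigma)\,|z|\qquad(z\in L).
\end{equation}
Since $\delta(\sigma)<1$, the elements $u\in L$ with $|u-1|\le\delta(\sigma)$ form a subgroup $U$ of $L^*$. An element $z\in R$ is a polynomial in the $x_i$ over $\OO_K$, so $|\sigma(z)-z|\le\delta(\sigma)$. Hence the homomorphism $z\mapsto\sigma(z)/z$ sends $R\setminus\mm_KR$ into $U$. It is trivial on $K^*$, so it sends all of $L^*$ into $U$. This proves \eqref{estimate}.

In particular, $\sigma$ preserves the valuation and acts trivially on $\kappa$. It follows that $\delta(\sigma^{-1})=\delta(\sigma)$ and $\delta(\sigma\tau)\le\max\{\delta(\sigma),\delta(\tau)\}$.

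\emph{Step 2: derivations.} Let $\pi\in K$ satisfy $0<|\pi|<1$, and let $G_\pi$ be the subgroup of $G$ defined by $\delta\le|\pi|$. For $\sigma\in G_\pi$, the $K$-linear operator $(\sigma-1)/\pi$ preserves $\OO_L$ and $\mm_L$ by \eqref{estimate}. So it induces a $\kappa_0$-linear operator $D_\sigma$ on $\kappa$. The identities
\begin{align*}
(\sigma-1)(yz)&=z\,(\sigma-1)(y)+\sigma(y)\,(\sigma-1)(z),\\
\sigma\tau-1&=(\sigma-1)+(\tau-1)+(\sigma-1)(\tau-1)
\end{align*}
show that $D_\sigma$ is a derivation and that
$$D\colon G_\pi\to\Der_{\kappa_0}(\kappa)$$
is a homomorphism. Its target is an $\BF_p$-vector space, and its kernel is defined by $\delta<|\pi|$.

Given a nontrivial finitely generated subgroup of $G$, choose $\pi$ so that $|\pi|$ is the maximum of $\delta$ on the generators. Then $D$ is defined and nonzero on this subgroup, which proves (3).

\emph{Step 3: torsion.} From now on $\pi=\zeta-1$. Then $|\pi|^{p-1}=|p|$, so $G_\pi=G$. Suppose that $\sigma\in\ker D$ has prime order $\ell$. Put $\delta=\delta(\sigma)$ and $N=\sigma-1$, so that $0<\delta^{p-1}<|p|$. Choose $x=x_i$ with $|Nx|=\delta$. By \eqref{estimate}, $|N^jx|\le\delta^j$. We have
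$$0=\sigma^\ell(x)-x=\ell Nx+\sum_{j=2}^{\ell}\binom{\ell}{j}N^jx.$$
If $\ell\ne p$, the first term has value $\delta$ and the others have value at most $\delta^2$. If $\ell=p$, the first term has value $|p|\delta$, the terms with $1<j<p$ have value at most $|p|\delta^2$, and the last has value at most $\delta^p<|p|\delta$. In both cases the first term is strictly the largest, a contradiction.

So $\ker D$ is torsion-free. This proves (2), and shows that $D$ is injective on each periodic subgroup $B$ of $G$. In particular, $B$ is an elementary abelian $p$-group.

\emph{Step 4: the rank.} Let $\sigma_1,\dots,\sigma_j\in B$ be independent, and put $D_i=D_{\sigma_i}$. These derivations are linearly independent over $\BF_p$. They commute, because the operators $\sigma_i-1$ do. The relation $\sigma_i^p=1$ can be written as
$$\prod_{a=0}^{p-1}\left(\frac{\sigma_i-1}{\pi}-\frac{\zeta^a-1}{\zeta-1}\right)=0,$$
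and it reduces to $\prod_a(D_i-a)=0$. Hence $\kappa$ is the direct sum of the common eigenspaces $\kappa_\chi$ of the $D_i$, where $\chi\in\BF_p^j$.

By the Leibniz rule, the $\chi$ with $\kappa_\chi\ne0$ form a subgroup of $\BF_p^j$. It is the whole group, since a linear form vanishing on it would give a linear relation among the $D_i$ over $\BF_p$. So there are $z_1,\dots,z_j\in\kappa^*$ with $D_iz_i=z_i$ and $D_iz_l=0$ for $l\ne i$. Thus the $D_i$ are linearly independent over $\kappa$. A derivation is determined by its values on $\bar x_1,\dots,\bar x_s$, so $j\le s$.
\end{proof}

\section{Quadric bundles}\label{bundles}

Let $X\to Y$ be a quadric bundle with generic fiber $X_q$, and let $Y$ be non-uniruled. The general fiber is rationally connected, so $X\to Y$ is the maximal rationally connected fibration of $X$. This fibration is preserved by birational automorphisms \cite[Theorem IV.5.5]{Ko96}, which gives an exact sequence
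\begin{equation}\label{exact}
1\to\Bir_{k(Y)}(X_q)\to\Bir(X)\to\Bir(Y).
\end{equation}
Theorem \ref{PS} and Lemma \ref{extension} now give the same reduction as in \cite{BZ}.

\begin{lem}\label{reduction}
If $Y$ is non-uniruled and $\Bir_{k(Y)}(X_q)$ is bounded, then $\Bir(X)$ is strongly Jordan.
\end{lem}

By resolution of singularities, each nondegenerate form of rank $r\ge3$ over $k(Y)$ defines a quadric bundle, unique up to birational equivalence.

\begin{ex}[Very general bundles]\label{exgeneral}
Let $Y\subset\BP^N_{\BC}$ be smooth and irreducible of dimension $n$. Choose a countable algebraically closed field $k_0\subset\BC$ over which $Y$ is defined, together with its group law if $Y$ is an abelian variety. Fix $e\ge n$ and put
$$q=\sum_{1\le i\le j\le r}c_{ij}T_iT_j,$$
where the $c_{ij}$ are forms of degree $e$ on $\BP^N$. Dividing by the $e$th power of a linear form gives a quadratic form over $\BC(Y)$, well defined up to a scalar. We call the associated bundle \emph{very general} if the coefficients of all the $c_{ij}$ are algebraically independent over $k_0$. This excludes countably many hypersurfaces in the space of coefficients.
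\end{ex}

\begin{lem}\label{specialize}
Let $q$ be very general and $y\in Y(k_0)$. Let $\ell_0,\dots,\ell_n$ be linear forms over $k_0$ such that $\ell_0(y)\ne0$ and the functions $t_j=\ell_j/\ell_0$ are local coordinates centered at $y$. Let $s_1,\dots,s_r\in\{0,1\}^n$. Then there are a diagonalization $q/\ell_0^e\cong\langle a_1,\dots,a_r\rangle$ and a valuation of $\BC(Y)$, with value group $\Gamma$, such that:
\begin{enumerate}
\item the residue field is algebraically closed of characteristic zero;
\item the classes of $|t_1|,\dots,|t_n|$ are independent in $\Gamma/\Gamma^2$, and $|a_i|=|t^{s_i}|$;
\item if $\tau$ is an automorphism of $Y$ over $k_0$ and none of $\ell_0,\dots,\ell_n$ vanishes at $\tau(y)$, then $|\tau^*a_i|=1$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma_\nu\in\BC$ be the coefficients of the $c_{ij}$. Let $\gamma_\nu^0\in k_0$ be the corresponding coefficients of the form $\sum\ell_0^et^{s_i}T_i^2$. Since the $\gamma_\nu$ are algebraically independent, $\BC$ has a valuation that is trivial on $k_0$ and satisfies $|\gamma_\nu-\gamma_\nu^0|<1$ for all $\nu$. Its residue field $k_1$ is algebraically closed and contains $k_0$.

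Apply Lemma \ref{gauss} to $R=\OO_{\BC}\otimes_{k_0}k_0(Y)$. We get a valuation $w$ of $\BC(Y)$ with residue field $k_1(Y)$. It is invariant under the automorphisms of $Y$ over $k_0$, and the form $q/\ell_0^e$ reduces to $\langle t^{s_1},\dots,t^{s_r}\rangle$. Take for the $a_i$ the ratios of consecutive leading principal minors of $q/\ell_0^e$. They are units for $w$, with residues $t^{s_i}$.

Now compose $w$ with the rank $n$ valuation of $k_1(Y)\subset k_1((t_1))\cdots((t_n))$. The residue field becomes $k_1$. The values $|t_j|$ freely generate a convex subgroup of $\Gamma$, and the quotient is torsion-free. This proves (1) and (2). In (3), the $w$-residue of $\tau^*a_i$ is $\tau^*t^{s_i}$, which is regular and nonzero at $y$.
\end{proof}

\begin{ex}[Homogeneous bundles]\label{exhom}
Let $A$ and $s_1,\dots,s_r$ be as in the paragraph before Theorem \ref{homogeneous}. The divisor of each $x_j$ is divisible by $2$. Adjoining all $\sqrt{x_j}$ therefore gives an isogeny $\tilde A\to A$ with kernel $H=\{\pm1\}^n$. Let $h\in H$ act on the quadric $Q=\{\sum T_i^2=0\}$ by $T_i\mapsto h^{s_i}T_i$. Then
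$$X=(\tilde A\times Q)/H\longrightarrow A$$
is a smooth quadric bundle with $q=\langle x^{s_1},\dots,x^{s_r}\rangle$, and $\tilde A$ acts on $X$ by translation on the first factor.

A point of $A$ over $\BC((t_1))\cdots((t_l))$ extends to the valuation ring of that field. This ring is strictly henselian, so the point lifts to $\tilde A$. Hence the bundle is not locally anisotropic.
\end{ex}

We use instead a valuation that is nontrivial on $\BC$. Degenerating the curves to nodal cubics in this way is an idea from Gabber's appendix to \cite{CT}.

\begin{lem}\label{nodal}
The field $\BC(A)$ has a valuation with residue characteristic zero and value group $\Gamma$ such that $|x_1|,\dots,|x_n|$ are independent in $\Gamma/\Gamma^2$.
\end{lem}

\begin{proof}
Choose a valuation of $\BC$ that is trivial on $\BQ$ and has $|\lambda_j|<1$ for all $j$. Let $\Gamma_{\BC}$ be its value group. Order $\Gamma=\Gamma_{\BC}\times\BZ^n$ lexicographically, and choose free generators $\varepsilon_j<1$ of the second factor. Then $|\lambda_j|<\varepsilon_j<1$. Extend the valuation to $\BC(x_1,\dots,x_n)$ by
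$$\Big|\sum c_\alpha x^\alpha\Big|=\max|c_\alpha|\,\varepsilon^\alpha.$$
The element $(y_j/x_j)^2=(x_j-1)(1-\lambda_j/x_j)$ has residue $-1$. By Hensel's lemma, $\BC(A)$ embeds in the henselization of $\BC(x_1,\dots,x_n)$, whose value group is again $\Gamma$.
\end{proof}

\section{Diagonal forms}\label{forms}

In this section $p$ is a prime and $K$ is a field with a valuation of residue characteristic zero and value group $\Gamma$. Let
$$F=a_1T_1^p+\dots+a_rT_r^p,\qquad a_i\in K^*,\quad r\ge3,$$
and let $X_F\subset\BP^{r-1}$ be the hypersurface $F=0$. We assume that the classes of the $|a_i|$ in $\Gamma/\Gamma^p$ are pairwise distinct, and that one of the following holds:
\begin{itemize}
\item[(a)] $p=2$ and $r-1$ is a power of $2$;
\item[(b)] the class of $|a_r|$ is not in the affine span of the other classes.
\end{itemize}

The variety $X_F$ is geometrically integral, so $\Bir_K(X_F)$ embeds in $\Bir_{K'}(X_F)$ for each extension $K'/K$. We first use this freedom to turn ramification into inseparability.

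\begin{lem}\label{wild}
There is an extension $K'$ of $K$, containing a primitive $p$th root of unity, with a valuation that has the following properties.
\begin{enumerate}
\item The residue field is a rational function field $\kappa_0=k_1(\tau_1,\dots,\tau_n)$ over a field $k_1$ of characteristic $p$.
\item After rescaling $F$ and the variables over $K'$, the coefficients of $F$ are units and its reduction is
$$\varphi=\tau^{s_1}T_1^p+\dots+\tau^{s_r}T_r^p,$$
with pairwise distinct $s_i\in\{0,\dots,p-1\}^n$.
\item In case (b), $s_r=(0,\dots,0,1)$ and the other $s_i$ have last coordinate $0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $a_1=1$. Choose $t_1,\dots,t_n\in K^*$ whose values give a basis of the span of the classes of the $|a_i|$. In case (b), take $t_n=a_r$ and let $t_1,\dots,t_{n-1}$ give a basis for the span of the other classes.

Replace $K$ by its strict henselization. This does not change $\Gamma$. Now $K$ contains all roots of unity and every unit is a $p$th power. After rescaling the variables we have $a_i=t^{s_i}$, with $s_i$ as in (2) and (3).

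The residue field contains $\BQ$, so it has a valuation extending the $p$-adic one. Replace the valuation of $K$ by its composite with this one. The new residue field $k_1$ has characteristic $p$. The new value group maps onto $\Gamma$, so the $|t_j|$ remain independent modulo $p$th powers.

Let $K'=K(u_1,\dots,u_n)$, where the $u_j$ are independent variables. Give $K'$ the valuation
$$\Big|\sum c_\alpha u^\alpha\Big|=\max_\alpha\ |c_\alpha|\prod_j|t_j|^{\alpha_j/p},$$
with values in the divisible hull of the value group of $K$. The elements $t_j/u_j^p$ are units. By the formula, their residues $\tau_j$ are algebraically independent over $k_1$.

Two nonzero terms $cu^\alpha$ and $c'u^\beta$ can have the same value only if $\alpha\equiv\beta\pmod p$. In that case their ratio is a unit of $K$ times a Laurent monomial in the $t_j/u_j^p$. Write a unit of $K'$ as a quotient of two polynomials, and divide both by a term of maximal value in the denominator. We see that its residue lies in $k_1(\tau_1,\dots,\tau_n)$. This proves (1). Replacing $T_i$ by $u^{-s_i}T_i$ gives (2).
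\end{proof}

Put $\psi=\varphi(T_1,\dots,T_{r-1},0)$ and $\bar f=\varphi(T_1,\dots,T_{r-1},1)$.

\begin{lem}\label{unique}
The polynomial $\bar f$ is irreducible over $\kappa_0$. Let $\kappa=\kappa_0(\bar x_1,\dots,\bar x_{r-1})$ be the function field of the hypersurface $\bar f=0$. Then $\psi$ has no nontrivial zero over $\kappa$, and each zero of $\varphi$ in $\kappa^r$ is a multiple of $(\bar x_1,\dots,\bar x_{r-1},1)$.
\end{lem}

\begin{proof}
The monomials $\tau^{s_i}$ are linearly independent over $k_1(\tau_1^p,\dots,\tau_n^p)$, and this field contains $\kappa_0^p$. So $\varphi$ has no nontrivial zero over $\kappa_0$.

We have $\bar f=\tau^{s_1}(T_1^p+g)$, where $g\in\kappa_0[T_2,\dots,T_{r-1}]$ has constant term $\tau^{s_r-s_1}\notin\kappa_0^p$. Thus $g$ is not a $p$th power, and $\bar f$ is irreducible.

In case (a) we use the separation theorem of Hoffmann and Laghribi \cite{HL}; see also \cite[Corollary 5.3]{To}. It says that if $\psi$ and $\varphi$ are anisotropic quadratic forms in characteristic $2$, possibly singular, and $\dim\psi\le2^m<\dim\varphi$, then $\psi$ stays anisotropic over the function field of $\varphi$. Here $\dim\psi=2^m$ and $\dim\varphi=2^m+1$.

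In case (b) we have $\bar f=\psi+\tau_n$, and $\psi$ does not involve $\tau_n$. Eliminating $\tau_n$ shows that $\kappa$ is the rational function field over $k_1$ in $\tau_1,\dots,\tau_{n-1},\bar x_1,\dots,\bar x_{r-1}$. The argument of the first paragraph then shows that $\psi$ has no nontrivial zero over $\kappa$.

Finally, $\varphi$ is additive, so its zeros form a linear subspace of $\kappa^r$. This subspace meets the hyperplane $T_r=0$ only in $0$, so it is a line.
\end{proof}

From now on we write $K$ for the valued field $K'$, and we take $F$ as in Lemma \ref{wild}(2). Put
$$R=\OO_K[T_1,\dots,T_{r-1}]/\big(F(T_1,\dots,T_{r-1},1)\big)=\OO_K[x_1,\dots,x_{r-1}].$$
This is a free $\OO_K$-module, because $a_1$ is a unit. The ring $R/\mm_KR$ is a domain by Lemma \ref{unique}. So Lemma \ref{gauss} gives a valuation of $L=K(X_F)$ with residue field $\kappa$.

\begin{lem}\label{congruence}
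Every $\sigma\in\Aut_K(L)$ satisfies $|\sigma(x_i)-x_i|^{p-1}\le|p|$ for all $i$.
\end{lem}

\begin{proof}
The vector $\eta=(\sigma(x_1),\dots,\sigma(x_{r-1}),1)$ is a zero of $F$. Let $c$ be one of its coordinates of maximal value. Then $\eta/c$ reduces to a nontrivial zero of $\varphi$. By Lemma \ref{unique}, the last coordinate of this zero is not $0$, so $|c|=1$. The same lemma now gives $\bar\eta=(\bar x_1,\dots,\bar x_{r-1},1)$.

If $\sigma\ne1$, we can therefore write
$$\sigma(x_i)=x_i+\varepsilon w_i,\qquad 0<|\varepsilon|<1,\quad\max_i|w_i|=1.$$
Subtract the equations $F(\eta)=0$ and $F(x_1,\dots,x_{r-1},1)=0$. By the binomial theorem,
$$0=\sum_{i<r}a_i\big((x_i+\varepsilon w_i)^p-x_i^p\big)=\varepsilon^p\sum_{i<r}a_iw_i^p+p\varepsilon h$$
with $h\in\OO_L$. The residue of $\sum_{i<r}a_iw_i^p$ is $\psi(\bar w)$, which is nonzero by Lemma \ref{unique}. Hence $|\varepsilon|^p\le|p|\,|\varepsilon|$.
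\end{proof}

All the hypotheses of Theorem \ref{minkowski} now hold, with $s=r-1$. Its conclusions pass to subgroups, so they hold over the original field as well. We have proved the following.

\begin{thm}\label{diagonal}
Let $K$ and $F$ be as at the start of this section. Then every periodic subgroup of $\Bir_K(X_F)$ is isomorphic to $(\BZ/p\BZ)^j$ with $j\le r-1$. The group $\Bir_K(X_F)$ has a torsion-free normal subgroup whose quotient is an elementary abelian $p$-group. Each of its nontrivial finitely generated subgroups has a quotient of order $p$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Pass to the extension in Definition \ref{admissible} and apply Theorem \ref{diagonal} with $p=2$. For the last assertion of (1), diagonalize $q$ over $K$. The sign changes of the coordinates form a subgroup $(\BZ/2\BZ)^{r-1}$ of $\Aut_K(X_q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fields}]
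The generic form satisfies Definition \ref{admissible}(b) over $k((t_1))\cdots((t_r))$.

In $k((t_1))\cdots((t_n))$ the element $-1$ is a square, and the square classes are represented by the monomials $t^s$ with $s\in\{0,1\}^n$. So an anisotropic form over this field is $\langle t^{s_1},\dots,t^{s_r}\rangle$ with pairwise distinct $s_i$. If $r=2^m+1$, it satisfies Definition \ref{admissible}(a). On the other hand, a smooth quadric with a rational point is rational, so its birational group contains $k^*$ and is not bounded.
\end{proof}

\begin{rem}
It is not enough to require that the classes of the $|a_i|$ be distinct. Consider $q=\langle1,t_1\rangle\otimes\langle t_2,\dots,t_n\rangle$ over $K=k(t_1,\dots,t_n)$, where $n\ge3$. This form comes from a hermitian form over $E=K(\sqrt{-t_1})$. Sending an isotropic vector to its $E$-span makes $X_q$ the projectivization of a vector bundle of rank two. So $X_q$ is ruled, and $\Bir_K(X_q)$ is not bounded.
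\end{rem}

\section{Jordan properties of $\Bir$}\label{jordan}

\begin{proof}[Proof of Theorem \ref{local}]
The form $q$ is anisotropic over some field $\hat K=k((t_1))\cdots((t_n))$ containing $k(Y)$. By Corollary \ref{fields}, the group $\Bir_{\hat K}(X_q)$ is bounded, and so is its subgroup $\Bir_{k(Y)}(X_q)$. Apply Lemma \ref{reduction}.
\end{proof}

\begin{ex}
Let $t_1,\dots,t_n$ be local coordinates at a point of $Y$, where $n=\dim Y\ge m+1$. Any $2^m+1$ distinct square-free monomials in the $t_j$ are the diagonal entries of a locally anisotropic bundle of rank $2^m+1$. If $n\le m$ there is no such bundle, since by the Tsen--Lang theorem \cite{La} every form of rank greater than $2^n$ over $k(Y)$ is isotropic.
\end{ex}

\begin{proof}[Proof of Theorem \ref{general}]
Put $K=\BC(Y)$.

(1) Choose distinct $s_1,\dots,s_{r-1}\in\{0,1\}^{n-1}\times\{0\}$, and put $s_r=(0,\dots,0,1)$. By Lemma \ref{specialize}, the form $q$ satisfies Definition \ref{admissible}(b) over $K$.

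We may assume that $Z$ is smooth and projective. Local coordinates on $Z$ give an embedding $\BC(Y\times Z)\subset K((z_1))\cdots((z_l))$. The valuation of $K$ extends to the latter field with value group $\Gamma\times\BZ^l$, so $q$ is admissible over $\BC(Y\times Z)$. The variety $Y\times Z$ is non-uniruled. Apply Theorem \ref{main} and Lemma \ref{reduction} to $X\times Z\to Y\times Z$.

(2) If $r>2^n$, then $q$ is isotropic by the Tsen--Lang theorem. Hence $X$ is birational to $Y\times\BP^{r-2}$, and $\Bir(X)$ is not Jordan by \cite{Za}.

Let $r\le2^n$. We claim that the translation $\tau$ by a nonzero torsion point does not lift to $\Bir(X)$. This translation is defined over $k_0$. Choose $y$ and $\ell_0,\dots,\ell_n$ as in Lemma \ref{specialize}, with no $\ell_j$ vanishing at $\tau(y)$; this is possible because $\tau(y)\ne y$. Choose pairwise distinct $s_1,\dots,s_r$, and let $K^h$ be the henselization of $K$ for the resulting valuation.

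The form $q$ is anisotropic over $K^h$, because the nonzero terms of a sum $\sum a_iT_i^2$ have pairwise distinct values. The form $\tau^*q$ is isotropic over $K^h$, because the units $\tau^*a_i$ are squares there. A lift of $\tau$ would make $X_q$ and $X_{\tau^*q}$ birational over $K$, and hence over $K^h$. This contradicts the Lang--Nishimura lemma, by which having a rational point is a birational invariant of smooth projective varieties. The claim follows.

Let $B\subset\Bir(X)$ be finite. Its image in $\Bir(Y)=\Aut(Y)$ contains no nontrivial translation. So this image embeds in $\GL(2n,\BZ)$, and its order is bounded in terms of $n$. By \eqref{exact}, the kernel lies in $\Bir_K(X_q)\subset\Bir_{\bar K}(\BP^{r-2})$, which is Jordan \cite{PS16,Bi}. Thus $B$ has an abelian subgroup of bounded index. The intersection of its conjugates is a normal abelian subgroup of bounded index.
\end{proof}

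\begin{proof}[Proof of Theorem \ref{homogeneous}]
Suppose that the $s_i$ are pairwise distinct. By Lemma \ref{nodal}, the form $\langle x^{s_1},\dots,x^{s_r}\rangle$ satisfies Definition \ref{admissible}(a). So $\Bir(X)$ is strongly Jordan by Theorem \ref{main} and Lemma \ref{reduction}.

If two of the $s_i$ coincide, the form is isotropic. Then $X$ is birational to $A\times\BP^{r-2}$, and $\Bir(X)$ is not Jordan by \cite{Za}.
\end{proof}

\begin{rem}
Theorem \ref{main} also applies to centralizers in Cremona groups. Let $H=\{\pm1\}^n$ act on the quadric $Q=\{\sum T_i^2=0\}$ over $k$ through $r=2^m+1$ distinct characters $s_1,\dots,s_r$. The centralizer of $H$ in $\Bir(Q)\cong\Bir(\BP^{r-2})$ acts faithfully on the twisted form of $Q$ given by $\langle t^{s_1},\dots,t^{s_r}\rangle$ over $k(t_1,\dots,t_n)$. So every periodic subgroup of this centralizer is an elementary abelian $2$-group of order at most $2^{r-1}$. Here $n$ can be as small as $m+1$.
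\end{rem}

\end{document}
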